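\documentclass[jmp,amsmath,amssymb,reprint,onecolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Elliptic Ginibre Ensemble: A Short Proof of the Global Kernel Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The eigenvalues of the complex elliptic Ginibre ensemble form a determinantal point process whose kernel is a truncated Mehler series. Akemann, Duits and Molag showed that, away from the segment between the foci of the limiting ellipse, this kernel is asymptotically the sum of the Ginibre kernel and a boundary term. We give a short proof of their theorem. It rests on one algebraic identity for the exponent in Mehler's formula, which displays at once the saddle point, the value and the second derivative there, and the descent along a whole circle. Apart from Mehler's formula we use only the residue theorem and Taylor's formula. The error bound that we obtain is also uniform on unbounded sets and in the non-Hermiticity parameter.
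\end{abstract}

\maketitle

\section{Introduction}

The complex elliptic Ginibre ensemble is a family of Gaussian random matrices that connects the Ginibre ensemble with the Gaussian unitary ensemble. For large matrix size its eigenvalues fill an ellipse. Correlations between distinct points inside the ellipse are exponentially small, whereas those between points on its boundary are of long range, as Forrester and Jancovici found in \cite{FoJa}. Akemann, Duits and Molag proved one asymptotic formula for the correlation kernel that contains both effects \cite[Theorem I.1]{ADM}. That theorem is the subject of this paper. The results of \cite{ADM} on fermions, higher dimensions and weak non-Hermiticity are separate statements, which we do not reprove.

The proof in \cite{ADM} writes the kernel as a single contour integral and moves the contour to a circle through a saddle point. Most of the work lies in showing that this saddle point dominates the circle. After a classification of all saddle points, this is proved first for two points on the same confocal ellipse. The general case then requires three more lemmas on an auxiliary rational function, and a deformation argument in the parameters. The later papers \cite{Molag,ADM2} build on this analysis.

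We keep the integral and the circle of \cite{ADM}, and replace the analysis just described by an identity that is checked in a few lines (Lemma \ref{lem:identity}). We also bend the circle away from the pole of the integrand, so that all positions of the pole are handled by the same estimate. Below we define the model, state the theorem and derive the integral. Section \ref{sec:steepest} evaluates the integral, and Section \ref{sec:EGE} translates the result back to the kernel.

\subsection{The model}

Let $0<\tau<1$ and
\[
V(Z)=\frac{(\Re Z)^2}{1+\tau}+\frac{(\Im Z)^2}{1-\tau}=\frac{|Z|^2-\tau\Re (Z^2)}{1-\tau^2}.
\]
The rescaled eigenvalues of the $n\times n$ elliptic Ginibre ensemble form the determinantal point process with kernel
\begin{equation}\label{eq:kernel}
\mathbb K_n(Z,Z')=\frac{n\,e^{-\frac n2(V(Z)+V(Z'))}}{\pi\sqrt{1-\tau^2}}\,S_n,
\qquad
S_n=\sum_{j=0}^{n-1}\frac{(\tau/2)^j}{j!}H_j(\sqrt n\,z)H_j(\sqrt n\,z'),
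\end{equation}
where $z=Z/\sqrt{2\tau}$, $z'=\overline{Z'}/\sqrt{2\tau}$, and $H_j(x)=(-1)^je^{x^2}\frac{d^j}{dx^j}e^{-x^2}$ are the Hermite polynomials. As in \cite{ADM} we use elliptic coordinates
\[
Z=2\sqrt\tau\cosh(\xi+i\eta),\qquad Z'=2\sqrt\tau\cosh(\xi'+i\eta'),
\qquad \xi,\xi'\geq0,\quad \eta,\eta'\in(-\pi,\pi].
\]
The segment between the foci is $\xi=0$, and the boundary of the limiting ellipse is $\xi=\xi_\tau:=-\frac12\log\tau$.

\subsection{Statement of the results}

Put
\[
\xi_+=\frac{\xi+\xi'}2,\qquad \theta=\xi_+-\xi_\tau+i\,\frac{\eta-\eta'}2,\qquad q=e^{2\theta}.
\]
For $\xi\geq0$ let
\begin{equation}\label{eq:G}
G(\xi,\eta)=\frac{2\tau\cosh^2\xi\cos^2\eta}{1+\tau}+\frac{2\tau\sinh^2\xi\sin^2\eta}{1-\tau}
-\frac12-(\xi-\xi_\tau)-\frac12e^{-2\xi}\cos2\eta,
\end{equation}
and for $\xi\neq\xi_\tau$ let $g(\xi+i\eta)=G(\xi,\eta)/(\xi-\xi_\tau)^2$. This is the function $g$ of \cite{ADM}. The first two terms in \eqref{eq:G} add up to $V(Z)/2$. We also need the unimodular factors
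\begin{align*}
C_\tau^n(Z,Z')&=\exp\left(-\frac{in\tau\Im(Z^2-Z'^2)}{2(1-\tau^2)}\right),\\
D_\tau^n(Z,Z')&=\exp\left(in\Big(\eta-\eta'-\tfrac12e^{-2\xi}\sin2\eta+\tfrac12e^{-2\xi'}\sin2\eta'\Big)\right).
\end{align*}
All square roots are principal, except that for $\Re\zeta>0$ we set
\begin{equation}\label{eq:branch}
\sqrt{\sinh\zeta}:=e^{\zeta/2}\sqrt{(1-e^{-2\zeta})/2}.
\end{equation}

\begin{theorem}\label{thm:main}
The function $g$ extends continuously to all $\xi\geq0$, and $g\geq\tau(1-\tau)/6$. Let $\delta>0$. If $\xi,\xi'\geq\delta$ and $|q-1|\geq\delta$, then for all $n\geq1$
\begin{align}\nonumber
\mathbb K_n(Z,Z')={}&\frac{n\,\mathbf 1_{\xi_+<\xi_\tau}}{\pi(1-\tau^2)}
\exp\left(-n\,\frac{|Z|^2+|Z'|^2-2Z\overline{Z'}}{2(1-\tau^2)}\right)C_\tau^n(Z,Z')\\
\label{eq:main}
&+\sqrt{\frac{n}{32\pi^3\tau(1-\tau^2)}}\,
\frac{e^{-n(\xi-\xi_\tau)^2g(\xi+i\eta)}\,e^{-n(\xi'-\xi_\tau)^2g(\xi'+i\eta')}}
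{\sinh\theta\,\sqrt{\sinh(\xi+i\eta)}\sqrt{\sinh(\xi'-i\eta')}}\,
D_\tau^n(Z,Z')\left(1+\mathcal O\Big(\frac1n\Big)\right).
\end{align}
The implied constant depends only on $\delta$.
\end{theorem}

This contains \cite[Theorem I.1]{ADM}, which is stated for fixed $\tau$ and compact sets of $(Z,Z')$ on which $\xi,\xi'>0$ and $(\xi_+-\xi_\tau)^2+(\eta-\eta')^2>0$. Since $|\eta-\eta'|<2\pi$, the last condition means $q\neq1$. On such a set $\xi$, $\xi'$ and $q$ are continuous, so our hypotheses hold for some $\delta>0$. The denominator in the second line of \eqref{eq:main} is bounded away from zero there. Our relative error therefore gives the additive error
\[
\mathcal O\Big(n^{-1/2}e^{-n(\xi-\xi_\tau)^2g(\xi+i\eta)}e^{-n(\xi'-\xi_\tau)^2g(\xi'+i\eta')}\Big)
\]
of \cite{ADM}. The sign $\pm$ in their statement is specified by \eqref{eq:branch}.

The formula of Forrester and Jancovici for the two-point cluster function follows, in the form given in \cite{ADM}.

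\begin{corollary}\label{cor:cluster}
Fix $\tau$, and let $Z_0\neq Z_0'$ lie on the boundary of the limiting ellipse. Uniformly for $(Z,Z')$ in some neighborhood of $(Z_0,Z_0')$, as $n\to\infty$,
\[
-|\mathbb K_n(Z,Z')|^2=-\frac{n}{16\pi^3\tau(1-\tau^2)}\,
\frac{e^{-2nG(\xi,\eta)-2nG(\xi',\eta')}\,\big(1+\mathcal O(1/n)\big)}
{\big(\cosh(2(\xi_+-\xi_\tau))-\cos(\eta-\eta')\big)\,|\sinh(\xi+i\eta)\sinh(\xi'+i\eta')|}.
\]
\end{corollary}

\begin{remark}
Parts of Theorem \ref{thm:main} can be reached by other methods. Ameur and Cronvall \cite{AmCr} obtain the boundary term for a large class of potentials, using approximate orthogonal polynomials and summation by parts. Their formula holds in a shrinking neighborhood of the exterior of the droplet, with relative error $\mathcal O(n^{-\beta})$ for $\beta<\frac14$. Another route combines the Christoffel--Darboux type identity of Lee and Riser \cite{LeRi} with Plancherel--Rotach asymptotics. It gives fine results on and near the diagonal; see \cite{BLO} for a recent application. We know of no proof of the full theorem along either route.
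\end{remark}

\subsection{Overview of the proof}

The only result that we quote is Mehler's formula \cite[18.18.28]{DLMF}: for $z,z'\in\mathbb C$ and $|s|<1$,
\begin{equation}\label{eq:Mehler}
M(s):=\sum_{j=0}^\infty\frac{(s/2)^j}{j!}H_j(\sqrt n\,z)H_j(\sqrt n\,z')=\frac{e^{nQ(s)}}{\sqrt{1-s^2}},
\qquad Q(s)=\frac{2zz's-(z^2+z'^2)s^2}{1-s^2}.
\end{equation}
We work with the variables $u=e^{-\xi-i\eta}$ and $v=e^{-\xi'+i\eta'}$, in which
\begin{equation}\label{eq:uv}
z=\frac{u+u^{-1}}{\sqrt2},\qquad z'=\frac{v+v^{-1}}{\sqrt2},\qquad \tau=uvq.
\end{equation}
The hypotheses of Theorem \ref{thm:main} become
\begin{equation}\label{eq:hyp}
|u|,|v|\leq e^{-\delta},\qquad |q-1|\geq\delta,
\end{equation}
and $\xi_+<\xi_\tau$ becomes $|q|<1$.

Write $M(uvw)=\sum_jc_jw^j$ for $|w|<1/|uv|$, so that $S_n=\sum_{j<n}c_jq^j$. Let $\Gamma$ be a positively oriented simple closed contour in this disc that encloses $0$ and avoids $q$. Then
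\begin{equation}\label{eq:Cauchy}
S_n=\mathbf 1_{q\text{ inside }\Gamma}\,M(\tau)+\frac1{2\pi i}\oint_\Gamma M(uvw)\Big(\frac qw\Big)^n\frac{dw}{q-w}.
\end{equation}
Indeed, expanding $1/(q-w)$ in powers of $w$ shows that the residue at $0$ is $\sum_{j<n}c_jq^j$. The residue at $q$, if $q$ is enclosed, is $-M(\tau)$.

Formula \eqref{eq:Cauchy} is the representation of \cite{ADM}, in the variable $w=s/(uv)$. We will see that Laplace's method applies to it on the unit circle, with the main contribution coming from $w=1$. The two terms of \eqref{eq:Cauchy} then give the two terms of \eqref{eq:main}.

\section{Steepest descent analysis}\label{sec:steepest}

In this section we assume \eqref{eq:hyp}. Constants depend only on $\delta$, unless stated otherwise.

\subsection{An identity for the exponent}

\begin{lemma}\label{lem:identity}
For $0<|w|<1/|uv|$ we have
\begin{equation}\label{eq:identity}
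Q(uvw)=1+\frac{u^2+v^2}2+\frac{w^2-1}{2w}+\frac{(w-1)^2}{2w}\,R(w),
\qquad R(w)=\frac{(1-u^2w)(1-v^2w)}{1-u^2v^2w^2}.
\end{equation}
Moreover, $\Re R(w)>0$ whenever $|u|,|v|<1$ and $|w|=1$.
\end{lemma}

\begin{proof}
Put $\sigma=u^2+v^2$ and $p=u^2v^2$. By \eqref{eq:uv} we have $2zz'uv=1+\sigma+p$ and $2(z^2+z'^2)u^2v^2=\sigma+4p+\sigma p$. Hence
\begin{align*}
2(1-pw^2)\Big(Q(uvw)-1-\frac\sigma2\Big)
&=2(1+\sigma+p)w-(\sigma+4p+\sigma p)w^2-(2+\sigma)(1-pw^2)\\
&=(w-1)\big(2+\sigma-(\sigma+2p)w\big)\\
&=\frac{w-1}{w}\Big((w+1)(1-pw^2)+(w-1)(1-\sigma w+pw^2)\Big),
\end{align*}
which is \eqref{eq:identity}. For the second claim, note that
\begin{equation}\label{eq:Cayley}
\frac2{R(w)}=\frac{1+u^2w}{1-u^2w}+\frac{1+v^2w}{1-v^2w}.
\end{equation}
Both terms have positive real part, because $\Re\frac{1+a}{1-a}=\frac{1-|a|^2}{|1-a|^2}$.
\end{proof}

With $w=e^{it}$, the identity \eqref{eq:identity} reads
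\begin{equation}\label{eq:f}
e^{nQ(uvw)}w^{-n}=e^{n\left(1+\frac{u^2+v^2}2\right)}e^{-nf(t)},
\qquad f(t)=i(t-\sin t)+(1-\cos t)R(e^{it}).
\end{equation}
Everything that we need about the exponent can now be read off:
\begin{equation}\label{eq:fprops}
f(0)=f'(0)=0,\qquad f''(0)=R(1),\qquad \Re f(x)=(1-\cos x)\Re R(e^{ix})\quad\text{for real }x.
\end{equation}

\begin{remark}
This remark is not used later. By \eqref{eq:identity} and \eqref{eq:Cayley}, for $|w|=1$,
\[
\Re Q(uv)-\Re Q(uvw)=|w-1|^2\,\frac{(1-|u|^4)|1-v^2w|^2+(1-|v|^4)|1-u^2w|^2}{4\,|1-u^2v^2w^2|^2}.
\]
By continuity this remains true if $|u|=1$ or $|v|=1$, away from the poles. It gives the circle inequality \cite[Theorem II.5]{ADM} together with all four of its cases of equality. In the limit $u,v\to0$ we have $R=1$ and $M(uvw)=e^{nw}$. Then \eqref{eq:Cauchy} becomes the integral for the partial sums of the exponential series that is studied in \cite{KKMM}.
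\end{remark}

\subsection{Choice of the contour}

The pole $q$ may lie on or near the unit circle. We therefore bend the circle slightly away from it, keeping the point $w=1$ fixed. For $\varepsilon>0$ let $\Gamma$ be the curve
\begin{equation}\label{eq:contour}
w(x)=e^{it(x)}=e^{ix\pm\varepsilon x^2},\qquad t(x)=x\mp i\varepsilon x^2,\qquad -\pi\leq x\leq\pi,
\end{equation}
with the upper signs if $|q|<1$ and the lower signs if $|q|\geq1$. It is a positively oriented simple closed curve around $0$.

\begin{lemma}\label{lem:contour}
There are $\varepsilon,c,c'>0$, depending only on $\delta$, such that for $|x|\leq\pi$
\[
|\Im t(x)|\leq\delta,\qquad \Re f(t(x))\geq cx^2,\qquad |q-w(x)|\geq c'.
\]
The curve $\Gamma$ lies in the disc $|w|<1/|uv|$, and it encloses $q$ if and only if $|q|<1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:identity}, $\Re R$ has a positive minimum on the compact set $|u|,|v|\leq e^{-\delta}$, $|w|=1$. So \eqref{eq:fprops} gives $\Re f(x)\geq2cx^2$ on $[-\pi,\pi]$ for some $c>0$. On the rectangle $|\Re t|\leq\pi$, $|\Im t|\leq\delta$ we have
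\begin{equation}\label{eq:strip}
|uve^{it}|\leq e^{-\delta}<1,
\end{equation}
and hence $|f'(t)|\leq L$ for some constant $L>0$. Take $\varepsilon=\min(\delta/\pi^2,c/L)$. Then $t(x)$ lies in the rectangle, $\Gamma$ lies in the disc by \eqref{eq:strip}, and
\[
\Re f(t(x))\geq2cx^2-L\varepsilon x^2\geq cx^2.
\]

With the upper signs, $\Gamma\setminus\{1\}$ lies in $|w|>1$. Thus $\Gamma$ encloses the open unit disc and has positive distance from the closed set $\{q:|q|\leq1,\ |q-1|\geq\delta\}$. With the lower signs, $\Gamma\setminus\{1\}$ lies in $|w|<1$. Then the closed set $\{q:|q|\geq1,\ |q-1|\geq\delta\}$ lies outside $\Gamma$, at positive distance. Let $c'$ be the smaller of the two distances.
\end{proof}

\subsection{The large $n$ behavior of $S_n$}

We use Laplace's method in the following standard form. We include the proof to make the uniformity evident.

\begin{lemma}\label{lem:Laplace}
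Let $h\in C^4[-\pi,\pi]$ and $A\in C^2[-\pi,\pi]$ be complex valued, with $h(0)=h'(0)=0$ and $\Re h(x)\geq cx^2$ for some $c>0$. Then for $n\geq1$
\[
\int_{-\pi}^\pi e^{-nh(x)}A(x)\,dx=\sqrt{\frac{2\pi}n}\,\frac{A(0)}{\sqrt{h''(0)}}+\mathcal O(n^{-3/2}).
\]
The implied constant depends only on $c$ and on upper bounds for $\|h\|_{C^4}$ and $\|A\|_{C^2}$.
\end{lemma}

\begin{proof}
Let $h_2(x)=h''(0)x^2/2$. Since $\Re h''(0)\geq2c$, every point of the segment from $h_2(x)$ to $h(x)$ has real part at least $cx^2$. Taylor's formula for the exponential along this segment gives
\[
\big|e^{-nh}-e^{-nh_2}\big(1-n(h-h_2)\big)\big|\leq\tfrac12n^2|h-h_2|^2e^{-cnx^2}.
\]
Now $h-h_2=h'''(0)x^3/6+\mathcal O(x^4)$ and $A=A(0)+A'(0)x+\mathcal O(x^2)$, so that
\[
e^{-nh}A=e^{-nh_2}\Big(A(0)+A'(0)x-\frac n6A(0)h'''(0)x^3\Big)+\mathcal O\Big((x^2+nx^4+n^2x^6)e^{-cnx^2}\Big).
\]
The odd terms integrate to zero, and the remainder integrates to $\mathcal O(n^{-3/2})$. Extending the integral of $e^{-nh_2}$ to $\mathbb R$ causes an exponentially small error and yields the main term.
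\end{proof}

\begin{proposition}\label{prop:Sn}
For $n\geq1$ we have
\begin{equation}\label{eq:Sn}
S_n=\mathbf 1_{|q|<1}\,\frac{e^{nQ(\tau)}}{\sqrt{1-\tau^2}}
+\frac{q^n\,e^{n\left(1+\frac{u^2+v^2}2\right)}}{\sqrt{2\pi n}\,(q-1)\sqrt{1-u^2}\sqrt{1-v^2}}\left(1+\mathcal O\Big(\frac1n\Big)\right).
\end{equation}
\end{proposition}

\begin{proof}
Use the contour of Lemma \ref{lem:contour} in \eqref{eq:Cauchy}. The residue term is the first term of \eqref{eq:Sn}. By \eqref{eq:Mehler} and \eqref{eq:f}, the integral term equals
\[
\frac{q^n\,e^{n\left(1+\frac{u^2+v^2}2\right)}}{2\pi(q-1)}\int_{-\pi}^\pi e^{-nh(x)}A(x)\,dx,
\]
where
\[
h(x)=f(t(x)),\qquad A(x)=\left(1+\frac{w(x)-1}{q-w(x)}\right)\frac{w(x)\,t'(x)}{\sqrt{1-u^2v^2w(x)^2}}.
\]
By \eqref{eq:strip} and $|q-w(x)|\geq c'$, the norms $\|h\|_{C^4}$ and $\|A\|_{C^2}$ are bounded in terms of $\delta$. Since $t(0)=0$ and $t'(0)=1$, \eqref{eq:fprops} gives $h(0)=h'(0)=0$ and $h''(0)=R(1)$. Also $\Re h(x)\geq cx^2$ by Lemma \ref{lem:contour}. So Lemma \ref{lem:Laplace} applies, with
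\[
\frac{\sqrt{h''(0)}}{A(0)}=\sqrt{R(1)}\sqrt{1-u^2v^2}=\sqrt{1-u^2}\sqrt{1-v^2}.
\]
For the last equality, note that the two products have the same square. Both lie in the open right half-plane, because all four radicands do. Finally, $|\sqrt{1-u^2}\sqrt{1-v^2}|\leq2$, so the error $\mathcal O(n^{-3/2})$ is a relative error $\mathcal O(1/n)$.
\end{proof}

\section{The elliptic Ginibre kernel}\label{sec:EGE}

\subsection{A preliminary lemma}

As in \cite[Lemma III.3]{ADM}, we study $g$ through the derivative of $G$. Factoring this derivative gives an integral formula for $g$, from which continuity and the lower bound both follow.

\begin{lemma}\label{lem:g}
The function $g$ extends continuously to all $\xi\geq0$, and $g\geq\tau(1-\tau)/6$.
\end{lemma}

\begin{proof}
Since $2\sqrt\tau\cosh\xi_\tau=1+\tau$ and $2\sqrt\tau\sinh\xi_\tau=1-\tau$, we have $G(\xi_\tau,\eta)=0$. Differentiating \eqref{eq:G} and collecting the coefficients of $\cos^2\eta$ and $\sin^2\eta$, we find
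\[
\partial_\xi G(\xi,\eta)=\big(e^{2(\xi-\xi_\tau)}-1\big)\,m(\xi,\eta),
\qquad m(\xi,\eta)=\frac{1-e^{-2\xi}}{1+\tau}\cos^2\eta+\frac{1+e^{-2\xi}}{1-\tau}\sin^2\eta.
\]
With $y=\xi-\xi_\tau$, integration from $\xi_\tau$ to $\xi$ gives
\[
g(\xi+i\eta)=\int_0^1\frac{e^{2\lambda y}-1}{y}\,m(\xi_\tau+\lambda y,\eta)\,d\lambda .
\]
The right-hand side is continuous, also at $y=0$, where the fraction is read as $2\lambda$. Its value there is $m(\xi_\tau,\eta)=(1+\tau^2-2\tau\cos2\eta)/(1-\tau^2)$.

Since $y\geq-\xi_\tau$, the mean value theorem shows that the fraction is at least $2\lambda\tau$. Moreover $\xi_\tau+\lambda y\geq(1-\lambda)\xi_\tau$, so that
\[
m(\xi_\tau+\lambda y,\eta)\geq\tfrac12(1-\tau^{1-\lambda})\geq\tfrac12(1-\lambda)(1-\tau),
\]
by the convexity of $\lambda\mapsto\tau^{1-\lambda}$. Hence $g\geq\tau(1-\tau)\int_0^1\lambda(1-\lambda)\,d\lambda=\tau(1-\tau)/6$.
\end{proof}

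\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:cluster}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The claims about $g$ are Lemma \ref{lem:g}. It remains to insert \eqref{eq:Sn} into \eqref{eq:kernel}. The definitions of $Q$ and $V$ give
\[
Q(\tau)-\frac{V(Z)+V(Z')}2=-\frac{|Z|^2+|Z'|^2-2Z\overline{Z'}+i\tau\Im(Z^2-Z'^2)}{2(1-\tau^2)},
\]
which yields the first term of \eqref{eq:main}. For the second term, recall that $q=e^{2\theta}$, $u=e^{-\xi-i\eta}$ and $v=e^{-\xi'+i\eta'}$. Separating real and imaginary parts in the exponent and comparing with \eqref{eq:G}, we get
\[
q^n\,e^{n\left(1+\frac{u^2+v^2}2\right)}e^{-\frac n2(V(Z)+V(Z'))}=e^{-nG(\xi,\eta)}e^{-nG(\xi',\eta')}D_\tau^n(Z,Z').
\]
Furthermore $q-1=2\sqrt\tau\,e^{(\xi+i\eta)/2}e^{(\xi'-i\eta')/2}\sinh\theta$, so that by \eqref{eq:branch}
\[
(q-1)\sqrt{1-u^2}\sqrt{1-v^2}=4\sqrt\tau\,\sinh\theta\,\sqrt{\sinh(\xi+i\eta)}\sqrt{\sinh(\xi'-i\eta')}.
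\]
The remaining constants combine to
\[
\frac{n}{\pi\sqrt{1-\tau^2}}\cdot\frac1{4\sqrt\tau\sqrt{2\pi n}}=\sqrt{\frac n{32\pi^3\tau(1-\tau^2)}},
\]
and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cluster}]
We argue as in \cite{ADM}. At $(Z_0,Z_0')$ we have $\xi=\xi'=\xi_\tau$ and $q\neq1$, so \eqref{eq:main} holds uniformly nearby. At that point $G(\xi,\eta)+G(\xi',\eta')$ vanishes, while the decay rate $|Z-Z'|^2/(2(1-\tau^2))$ of the first term is positive. By continuity, the first term of \eqref{eq:main} is exponentially smaller than the second in a small neighborhood. Take the squared modulus and use $2|\sinh\theta|^2=\cosh(2(\xi_+-\xi_\tau))-\cos(\eta-\eta')$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{FoJa}
P.~J. Forrester and B.~Jancovici,
\emph{Two-dimensional one-component plasma in a quadrupolar field},
Int. J. Mod. Phys. A \textbf{11}, 941--949 (1996).

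\bibitem{ADM}
G.~Akemann, M.~Duits and L.~D. Molag,
\emph{The elliptic Ginibre ensemble: a unifying approach to local and global statistics for higher dimensions},
J. Math. Phys. \textbf{64}, 023503 (2023); arXiv:2203.00287. We follow the numbering of the arXiv version.

\bibitem{Molag}
L.~D. Molag,
\emph{Edge behavior of higher complex-dimensional determinantal point processes},
arXiv:2208.12676.

\bibitem{ADM2}
G.~Akemann, M.~Duits and L.~D. Molag,
\emph{Fluctuations in various regimes of non-Hermiticity and a holographic principle},
arXiv:2412.15854.

\bibitem{AmCr}
Y.~Ameur and J.~Cronvall,
\emph{Szeg\H{o} type asymptotics for the reproducing kernel in spaces of full-plane weighted polynomials},
Commun. Math. Phys. \textbf{398}, 1291--1348 (2023); arXiv:2107.11148.

\bibitem{LeRi}
S.-Y. Lee and R.~Riser,
\emph{Fine asymptotic behavior for eigenvalues of random normal matrices: ellipse case},
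J. Math. Phys. \textbf{57}, 023302 (2016).

\bibitem{BLO}
S.-S. Byun, Y.-W. Lee and S.~Oh,
\emph{Upper tail large deviations for extremal eigenvalues of the real, complex and symplectic elliptic Ginibre matrices},
arXiv:2603.16339.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.

\bibitem{KKMM}
T.~Kriecherbauer, A.~B.~J. Kuijlaars, K.~T.-R. McLaughlin and P.~D. Miller,
\emph{Locating the zeros of partial sums of $e^z$ with Riemann--Hilbert methods},
Contemp. Math. \textbf{458}, 183--195 (2008).

\end{thebibliography}

\end{document}
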